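\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Local unitary classes of pure and mixed states\\ with cyclic, dihedral, or alternating symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure symmetric qubit states that are local unitary (LU) equivalent always differ by a collective rotation, that is, by the same unitary in every qubit. We determine what replaces this fact for pure and mixed states invariant under the cyclic, dihedral, and alternating groups. For each invariant state we list, up to collective rotation, the invariant states in its LU class, and we find the greatest possible length of the list. For the cyclic group on $n$ qubits, this length is $n$ for pure states. For mixed states it is $n$ when $n$ is odd and $n+q$ when $n$ is even, where $q$ is the largest power of 2 dividing $n$. When $n$ is an odd prime, collective rotations suffice for pure states of equal momentum.
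\end{abstract}

\maketitle

\section{Introduction}

Multiqubit states that differ by a local unitary (LU) operation are interchangeable as resources for computation, communication, and metrology. There is a procedure for deciding whether two given pure states are LU equivalent~\cite{kraus}. However, the number of parameters grows exponentially with the number of qubits, and classifications have come from families with additional structure.

The best understood family is that of the pure symmetric states. Two of them are LU equivalent exactly when they differ by a collective rotation $U^{\otimes n}$~\cite{mathonet,clw,migdal} (see~\cite{bs} for a parallel result on multilinear forms). Less is known about states invariant under a subgroup of the permutation group $S_n$. Lyons, Arnold, and Swogger~\cite{las} classified the pure states invariant under the alternating group $A_n$. For the cyclic group $C_n$ and the dihedral group $D_n$, they separated generalized Dicke states by weight and left the general classification open. Sauerwein et al.~\cite{sauerwein} gave an equivalence criterion for those $C_n$-invariant states that are normal matrix product states. They and Hebenstreit et al.~\cite{hebenstreit}, working in bond dimensions 2 and 3, found equivalences that require different operators at different sites.

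The following example shows what has to be accounted for. Let $\omega=e^{2\pi i/n}$, let $X^{(k)}$ be the Pauli operator $X$ in qubit $k$, and let
\begin{equation}\label{wstates}
\ket{W_j}=\frac{1}{\sqrt n}\sum_{k=0}^{n-1}\omega^{jk}X^{(k)}\ket{0\cdots0}.
\end{equation}
These $n$ states are $C_n$-invariant up to phase. They are carried to one another by powers of the spiral
\begin{equation}\label{spiral}
\textstyle\bigotimes_{k}\diag(1,\omega^k),
\end{equation}
which is the twist operator of Lieb, Schultz, and Mattis~\cite{lsm}. No collective rotation relates two of them, because they have different eigenvalues under the cyclic shift. For $n=3$, their LU equivalence appears in~\cite{las}, and the failure of collective equivalence was recently examined by Stojanovi\'c~\cite{stojanovic}. Thus one LU class can break into $n$ collective classes. It is natural to ask how the classes break up in general, and whether there can be more pieces.

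\begin{table}[b]
\centering
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{pure states} & \multicolumn{2}{c}{all states}\\
$G$ & $n$ odd & $n$ even & $n$ odd & $n$ even\\ \hline
$C_n$ $(n\geq2)$ & $n$ & $n$ & $n$ & $n+q$\\
$D_n$ $(n\geq7)$ & $n/p$ & $n$ & $n$ & $n+q$\\
$A_n$ $(n\geq4)$ & $1$ & $1$ & $1$ & $4$
\end{tabular}
\caption{Exact maximum number of collective classes of $G$-invariant states in one LU class. Here $p$ is the least prime factor of $n$, and $q$ is the largest power of 2 dividing $n$. The two entries for pure $A_n$-invariant states follow from~\cite{las,mathonet,clw}.}
\label{maintable}
\end{table}

We answer both questions for pure and mixed states, with no genericity or matrix product hypothesis. The counts are in Table~\ref{maintable}. Section~\ref{prelim} sets up the tools. Section~\ref{ansection} extends the $A_n$ classification of~\cite{las} to mixed states, and in doing so corrects a statement of~\cite{clw} about symmetric mixed states. Section~\ref{cnsection} contains the main results, for $C_n$ and $D_n$, and Section~\ref{appsection} gives applications. The longer proofs are collected in the Appendix.

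\section{Invariant states and twists}\label{prelim}

\subsection{Collective classes}

We label $n\geq2$ qubits by $\Z_n$. The group $C_n$ is generated by the shift $\epsilon\colon k\mapsto k+1$, and $D_n$ is generated by $\epsilon$ and $\tau\colon k\mapsto-k$. A density matrix $\rho$ is {\em $G$-invariant} if it commutes with the permutations in $G$. For a pure state this is the invariance up to phase of~\cite{las}: we have $g\ket\psi=t_g\ket\psi$ for a {\em phase homomorphism} $t\colon G\to U(1)$. We call $t_\epsilon$ the momentum. The {\em support} of $\ket\psi$ is the set of bit strings with nonzero amplitude.

We identify 1-qubit unitaries, modulo phase, with $SO(3)$. The diagonal unitaries form $SO(2)$, the diagonal and antidiagonal ones form $O(2)$, and the Pauli operators form $V\cong\F_2^2$. The LU group is $SO(3)^n$, and we write $u\cdot\rho$ for its action.

The constant $n$-tuples form the group $\Delta$ of collective rotations, and we call its orbits {\em collective classes}. Collective rotations commute with permutations, so they preserve $G$-invariance and phase homomorphisms. We write $c_G(\rho)$ for the number of collective classes of $G$-invariant states that are LU equivalent to $\rho$, and we put $c=c_{C_n}$.

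\subsection{Twists}

Let $\rho$ be $G$-invariant, and let $H\subseteq SO(3)^n$ be its LU stabilizer. Permutations act on $n$-tuples by $g(u)_k=u_{g^{-1}(k)}$, and they preserve $H$. We say that $u$ is a {\em twist} of $\rho$ if $u^{-1}g(u)\in H$ for all $g\in G$.

\begin{lemma}\label{twistlemma}
The state $u\cdot\rho$ is $G$-invariant if and only if $u$ is a twist. Twists $u,u'$ give the same collective class if and only if $u'\in\Delta uH$.
\end{lemma}

{\bf Proof.} The permutation $g$ takes $u\cdot\rho$ to $g(u)\cdot\rho$. Also, $u'\cdot\rho=\delta u\cdot\rho$ if and only if $(\delta u)^{-1}u'\in H$. \hfill$\square$

This is the standard description of fixed points in an orbit by nonabelian cohomology~\cite[Sec.~I.5]{serre}. The work below consists in evaluating it for every stabilizer that can occur.

\subsection{Diagonal twists}

Identify $v\in\Z^n$ with the element $v(x)=\sum v_kx^k$ of $R=\Z[x]/(x^n-1)$, so that the shift is multiplication by $x$. For a $C_n$-invariant state $\rho$, let $L$ be the lattice spanned by the differences $I-J$ of bit strings with $\rho_{IJ}\neq0$. It is an ideal of $R$. Let $L^\epsilon$ be the set of constant vectors in $L$, and put
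$$L_0=\{v\in L\colon v(1)=0\},\qquad \Gamma_\rho=L_0/(1-x)L .$$
The operator $u=\bigotimes_k\diag(1,e^{i\theta_k})$ multiplies $\rho_{IJ}$ by $\chi_u(I-J)$, where $\chi_u(v)=\exp(i\sum\theta_kv_k)$. Every character of a subgroup of $\Z^n$ extends to some $\chi_u$. Given $\chi$ in the character group $\widehat\Gamma_\rho$, we choose such an extension and write $\rho^\chi=u\cdot\rho$.

Let $\Phi_d$ be the $d$th cyclotomic polynomial. For $d>1$, the value $\Phi_d(1)$ is the prime dividing $d$ if $d$ is a prime power, and is 1 otherwise. Define
\begin{equation}\label{mudef}
\mu=\prod_d\Phi_d(1),\qquad e=[L:L_0+L^\epsilon].
\end{equation}
The product is over the divisors $d>1$ of $n$ for which some element of $L$ is nonzero at $e^{2\pi i/d}$. The product over all divisors $d>1$ is $n$, so $\mu$ divides $n$.

\begin{lemma}\label{diaglemma}
Let $\rho$ be $C_n$-invariant and let $M=H\cap SO(2)^n$.
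\begin{enumerate}
\item[(i)] The group of diagonal twists, modulo $M$ and the diagonal collective rotations, is $\widehat\Gamma_\rho$.
\item[(ii)] We have $|\Gamma_\rho|=\mu/e$, which divides $n$.
\item[(iii)] Suppose $\rho$ is pure. If $e=1$, the weights of the strings in the support are congruent modulo $n$. If $|\Gamma_\rho|=n$, they all equal some $w$ with $0<w<n$.
\end{enumerate}
\end{lemma}

\section{$A_n$-invariant states}\label{ansection}

Since $A_3=C_3$ is covered by the next section, we assume here that $n\geq4$.

\begin{theorem}\label{anthm}
Let $\rho,\rho'$ be LU equivalent $A_n$-invariant states, pure or mixed, with $n\geq4$.
\begin{enumerate}
\item[(i)] If $\rho$ is not $S_n$-invariant, then $n=4$, and $\rho'$ is a collective rotation of $\rho$.
\item[(ii)] If $\rho$ is $S_n$-invariant, then so is $\rho'$. It is a collective rotation of $\rho$ or of $b^{(0)}\cdot\rho$, where $b$ is a half-turn with $b^{(0)}b^{(1)}\in H$. We have $c_{A_n}(\rho)=1$ for odd $n$ and $c_{A_n}(\rho)\leq4$ for even $n$.
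\end{enumerate}
\end{theorem}

The value 4 is attained for every even $n$ by variants of the Smolin state~\cite{smolin}. For $0<\lambda\leq1/7$, let
\begin{equation}\label{smolin}
\rho=2^{-n}\left[\Id+\lambda\left(a_1X^{\otimes n}+a_2Y^{\otimes n}+a_3Z^{\otimes n}\right)\right],
\end{equation}
where $(a_1,a_2,a_3)=(\pm1,\pm2,\pm4)$ with an even number of minus signs. These four states are related by Pauli operators in one qubit. The observable $\prod_k\vec\sigma^{(2k)}\cdot\vec\sigma^{(2k+1)}$ commutes with collective rotations, and its expectation $\lambda(a_1+a_2+a_3)$ takes four different values.

{\bf Comment.} Theorem~1 of~\cite{clw} states that LU equivalent symmetric states of $n\geq3$ qubits, pure or mixed, differ by a collective rotation. It is applied in~\cite{lw} to all $S_n$-invariant density matrices. Example~(\ref{smolin}) shows that, in this generality, the statement fails for even $n$. The proof in~\cite{clw} shows that $\rho_{IJ}\neq0$ forces $J$ to be $I$ or its complement, and then concludes that only one complementary pair of strings occurs. That step is valid for pure states but not for mixed ones.

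\section{$C_n$ and $D_n$-invariant states}\label{cnsection}

\subsection{Local unitary classes}

Let $\rho$ be $C_n$-invariant. The projection of $H$ to one qubit is a closed subgroup $P$ of $SO(3)$. It is the same for all qubits, and we call it the {\em site group}. After a collective rotation, $P$ is a subgroup of $O(2)$, a tetrahedral or octahedral group with $V$ as a normal subgroup, an icosahedral group, or all of $SO(3)$. We assume that this rotation has been made.

If $P\subseteq O(2)$, let $\bar H\subseteq\F_2^n$ be the cyclic code whose words record which entries of an element of $H$ are antidiagonal. For $s\in\F_2^n$ we write $X^s=\bigotimes_kX^{s_k}$, and we write $\mathbf1$ for the all-ones word.

\begin{theorem}\label{listthm}
Let $\rho$ be $C_n$-invariant, pure or mixed. The $C_n$-invariant states that are LU equivalent to $\rho$ are exactly the collective rotations of the following states.
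\begin{enumerate}
\item[(i)] If $P\subseteq SO(2)$, take $\rho^\chi$ for $\chi\in\widehat\Gamma_\rho$. These lie in distinct collective classes.

\item[(ii)] If $P\subseteq O(2)$ and $P\not\subseteq SO(2)$, take the family $\rho^\chi$, $\chi\in\widehat\Gamma_\rho$. Take a second family $\rho_1^\chi$, $\chi\in\widehat\Gamma_{\rho_1}$, if all of the following hold:
\begin{itemize}
\item $\mathbf1\in\bar H$;
\item every word of $\bar H$ has even weight;
\item $\rho_1=uX^s\cdot\rho$ is $C_n$-invariant for some diagonal $u$, where $(1+x)s$ is the generator polynomial of $\bar H$.
\end{itemize}
The two families share no class, and the second occurs only for even $n$. If $\mathbf1\notin\bar H$, no class is repeated. If $\mathbf1\in\bar H$, the repetitions in each family are exactly the pairs $\chi,\chi_0\chi^{-1}$, for a fixed character $\chi_0$ of that family.

\item[(iii)] If $P$ is tetrahedral or octahedral, take $u\cdot\rho$ for the twists $u\in P^n$, which are products of 1-qubit Clifford gates. They fall into at most 6 classes in the tetrahedral case and at most 8 in the octahedral case. For odd $n$ there are at most $\gcd(3,n)$ classes.

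\item[(iv)] If $P$ is icosahedral or $SO(3)$, there are a factorization $n=m\ell$ and an automorphism $\alpha$ of $P$, with $\alpha^\ell=1$, such that
\begin{equation}\label{blockform}
H=\{h\in P^n\colon h_{k+m}=\alpha(h_k)\text{ for all }k\}.
\end{equation}
Choose one automorphism $\beta=\Ad_b\circ\,\alpha$, $b\in P$, from each $P$-conjugacy class with $\beta^\ell=1$. For each choice take $u\cdot\rho$, where
$$u_0=\cdots=u_{m-1}=1,\qquad u_{k+m}=b\,\alpha(u_k).$$
These lie in distinct classes, and there are at most $\ell$ of them.
\end{enumerate}
For $D_n$, or any other group $G\supseteq C_n$, the list consists of the $G$-invariant members of the list above.
\end{theorem}

In cases (i), (ii), and (iv) the twists are given by formulas or by linear congruences. In case (iii) they are found by a finite search, which the proof organizes into at most three abelian steps.

\subsection{The number of collective classes}

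\begin{theorem}\label{countthm}
Let $p$ be the least prime factor of $n$, and let $q$ be the largest power of 2 dividing $n$.
\begin{enumerate}
\item[(i)] Every $C_n$-invariant state has $c(\rho)\leq n$ if $n$ is odd, and $c(\rho)\leq n+q$ if $n$ is even.
\item[(ii)] Every pure $C_n$-invariant state has $c(\rho)\leq n$.
\item[(iii)] For odd $n$, every pure $D_n$-invariant state has $c_{D_n}(\rho)\leq n/p$.
\end{enumerate}
The bounds (i) and (ii) are attained for every $n\geq2$. For every $n\geq7$, the resulting bounds on $c_{D_n}$, shown in Table~\ref{maintable}, are also attained.
\end{theorem}

Thus the states~(\ref{wstates}) are extremal among pure states for every $n$, while mixed states can have twice as many classes when $n$ is a power of 2.

\subsection{Rings of prime length}

For pure states and prime $n$, the spiral is the only twist needed.

\begin{corollary}\label{primecor}
Let $n$ be an odd prime and let $\ket\psi$ be $C_n$-invariant. Suppose some collective rotation takes $\ket\psi$ to a state of constant weight $w$, with $0<w<n$. Then the LU class has $n$ collective classes, one for each momentum, obtained by applying the powers of~(\ref{spiral}) to that state. Otherwise it has one collective class.

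In particular, two pure $C_n$-invariant states of equal momentum are LU equivalent if and only if they differ by a collective rotation.
\end{corollary}

{\bf Proof.} The spiral multiplies the momentum of a weight $w$ state by $\omega^{-w}$. Its powers therefore give $n$ distinct classes, and Theorem~\ref{countthm} shows that there are no others.

Conversely, suppose $c>1$. Lemma~\ref{purelemma} in the Appendix excludes case (iv) of Theorem~\ref{listthm}, and excludes case (iii) for $n=3$. For $n\geq5$, case (iii) gives $c=1$. So we are in case (i) or (ii), with one family, and $|\Gamma_\rho|=n$. Now apply Lemma~\ref{diaglemma}(iii). \hfill$\square$

For $n=3$, the states of a given momentum $t_\epsilon\neq1$ form a single spin-$1/2$ multiplet, so the corollary recovers Theorem~1 of~\cite{las}. The examples in the Appendix show that the last statement of the corollary fails for every composite $n\geq8$, even for $D_n$-invariant states with trivial phase homomorphism.

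\section{Applications}\label{appsection}

\subsection{Generalized Dicke states}

The generalized Dicke state of~\cite{las} for a necklace $[I]$ and momentum $t$ is
$$\ket{D^{[I]}_t}\propto\sum_kt^{-k}\ket{\epsilon^kI},$$
defined when the sum is nonzero. Away from weight $n/2$ these states can be classified outright. Applying $X^{\otimes n}$ if necessary, we may assume that the weight is less than $n/2$.

\begin{proposition}
Let $I,J$ have weights less than $n/2$. The states $\ket{D^{[I]}_t}$ and $\ket{D^{[J]}_{t'}}$ are LU equivalent if and only if $[I]=[J]$ and $(t'/t)^\mu=1$. Here $\mu=\prod\Phi_d(1)$, taken over the divisors $d>1$ of $n$ with $I(e^{2\pi i/d})\neq0$.
\end{proposition}

{\bf Proof.} All 1-qubit reduced states are diagonal, with the larger eigenvalue on $\ket0$. An LU equivalence is therefore diagonal and preserves the support. The ideal $L=R(1-x)I$ is isomorphic to $\Z[x]/(\prod\Phi_d)$, so $\Gamma_\rho$ is cyclic of order $\mu$, generated by $(1-x)I$. The twist by $\chi$ multiplies $t$ by $\chi((1-x)I)$. \hfill$\square$

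For example, the necklace $[110000]$ has $\mu=3$, so its six Dicke states form two LU classes.

\subsection{Complete invariants}

Let $f$ be any function that separates collective classes. The set of values of $f$ on the list in Theorem~\ref{listthm} is a complete LU invariant for $C_n$-invariant states, and it has at most $2n$ elements. For pure states of given momentum and odd prime $n$, the function $f$ is itself a complete LU invariant.

\section{Conclusion}

We have reduced LU equivalence of $C_n$-, $D_n$-, and $A_n$-invariant qubit states to equivalence under one copy of $SO(3)$ together with a short list of twists, and we have determined how long that list can be.

Several questions remain. We have not determined all of the dihedral maxima for $n\leq6$, where our bounds hold but need not be attained. The proofs rely on the classification of closed subgroups of $SO(3)$, so qudits will require other methods. It would also be interesting to know whether the bound $n$ for pure states persists for invertible local operations.

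\appendix

\section{Proofs}

{\bf Proof of Lemma~\ref{diaglemma}.} (i) A diagonal $u$ lies in $M$ if and only if $\chi_u$ is trivial on $L$. It is a twist if and only if $\chi_u$ is trivial on $(1-x)L$. It is the product of an element of $M$ and a diagonal collective rotation if and only if $\chi_u(v)$, for $v\in L$, depends only on $v(1)$. This last condition says that $\chi_u$ is trivial on $L_0$.

(ii) The eigenvalues of $x$ on $L_0$ are simple. They are the $n$th roots of unity, other than 1, at which some element of $L$ is nonzero. Hence
$$[L_0:(1-x)L_0]=|\det(1-x)|=\mu.$$
The kernel of $1-x$ on $L$ is $L^\epsilon$, so $(1-x)L/(1-x)L_0$ is isomorphic to $L/(L_0+L^\epsilon)$, which has order $e$.

(iii) For a pure state, $L$ contains the difference of any two strings in the support. If $e=1$, then $n$ divides $v(1)$ for all $v\in L$. The weight is then constant, or else the support is $\{0\cdots0,1\cdots1\}$. If $|\Gamma_\rho|=n$, then $e=1$ and $L_0\neq0$, which leaves only constant weight $0<w<n$. \hfill$\square$

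\subsection*{Proof of Theorem~\ref{anthm}}

(i) Expand $\rho$ in Pauli strings. A string with a repeated letter has the same orbit under $A_n$ and $S_n$. So if $\rho$ is not $S_n$-invariant, then $n=4$, and the strings $X\otimes Y\otimes Z\otimes\Id$ and $Y\otimes X\otimes Z\otimes\Id$ have different coefficients. It follows that $\rho_{IJ}\neq0$ for some $I,J$ with $I-J=(1,-1,0,0)$. The same holds after any collective rotation, and $A_4$ is 2-transitive. We obtain the following.

\smallskip
$(*)$ {\em If the entries of $h\in H$ are rotations about a common axis, then they are all equal.}
\smallskip

If $(a,b,1,1)\in H$, then $(a,1,b,1)\in H$, and so $(1,b,b^{-1},1)\in H$. By $(*)$ we get $b=1$, and then $a=1$. Thus an element of $H$ with two trivial entries is trivial.

Let $F$ be the group of entries in position $j$ of those elements of $H$ that are trivial in position $k$. By 2-transitivity, $F$ does not depend on the pair $j\neq k$. An element trivial in position 2 and an element trivial in position 3 have a commutator with two trivial entries, so they commute. Hence $F$ is abelian.

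Let $H_3\subseteq F^4$ consist of the elements of $H$ that are trivial in position 3. If the elements of $F$ have a common axis, then $H_3$ is trivial by $(*)$. Otherwise $F$ is conjugate to $V$. In both cases $H_3$ is finite.

Now let $u$ be a twist, normalized by a collective rotation so that $u_3=1$. For a 3-cycle $g$ with $g(k)=3$, the element $u^{-1}g(u)$ of $H$ has a trivial entry and has the entry $u_k$. So $u\in F^4$.

Next let $g$ be a 3-cycle fixing 3. By $(*)$, the endomorphism $h\mapsto h^{-1}g(h)$ of $H_3$ is injective, so it is onto. After multiplying $u$ by an element of $H_3$, we may therefore assume $g(u)=u$, that is, $u=(a,a,a,1)$. For a 3-cycle $g'$ that moves 3, the entries of $u^{-1}g'(u)$ are $a,a^{-1},1,1$ in some order. So $a=1$, which proves (i).

(ii) Part (i), applied to $\rho'$, shows that $\rho'$ is $S_n$-invariant. We use the transposition argument of~\cite{mathonet,clw}. Let $B$ be the set of $b$ such that $(b,b^{-1},1,\ldots,1)\in H$; the two nontrivial entries may be moved to any positions. We have
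$$(b,b^{-1},1)(a,1,a^{-1})(1,b,b^{-1})=(ba,1,(ba)^{-1}),$$
so $B$ is a closed subgroup of $SO(3)$. The commutator of the first two factors shows that $[b,a]^{(0)}\in H$ for $a,b\in B$.

Let $u$ be an $S_n$-twist with $u_0=1$. The transposition $(0\,k)$ gives $u_k\in B$. Right multiplication by elements of $H$ then brings $u$ to the form $b^{(0)}$ with $b\in B$. For $a\in B$, multiplying $b^{(0)}$ by $(a,\ldots,a)$ and reducing again replaces $b$ by $aba^{n-1}$. So the class of $b^{(0)}$ depends only on the image of $b$ in $B/[B,B]B^n$, where $B^n$ denotes here the subgroup generated by $n$th powers.

Suppose $B$ contains a rotation of order greater than 2. Take it to be about the $z$ axis, with angle $\theta$. If $\rho_{IJ}\neq0$ and $v=I-J$, then $e^{i\theta(v_0-v_1)}=1$ and $|v_0-v_1|\leq2$, so $v_0=v_1$. Thus $B\supseteq SO(2)$.

Up to conjugacy, $B$ is therefore $SO(2)$, $O(2)$, $SO(3)$, or a subgroup of $V$. In each case $B/[B,B]B^n$ is trivial for odd $n$ and has order at most 4 for even $n$. Its nontrivial elements are represented by half-turns. \hfill$\square$

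\subsection*{Counting twists}

For any group $Q$ and any shift invariant subgroup $H\subseteq Q^n$, put
$$\TT(H)=\{u\in Q^n\colon u^{-1}\epsilon(u)\in H\}.$$
Let $\CC(H)$ be the set of double cosets $\Delta_QuH$ in $\TT(H)$, where $\Delta_Q$ is the group of constant tuples. By Lemma~\ref{twistlemma}, we have $c(\rho)=|\CC(H)|$ when $H$ is the stabilizer of $\rho$.

Lemmas~\ref{fiberlemma} and~\ref{abelianlemma} below are forms of the twisting construction and of the Herbrand count in group cohomology~\cite{serre,localfields}. We prove them directly.

\begin{lemma}\label{restrictlemma}
If $H\subseteq P^n$ for a subgroup $P$ of $Q$, then $\CC(H)$ is the same whether computed in $P^n$ or in $Q^n$.
\end{lemma}

{\bf Proof.} Every class contains some $u$ with $u_0=1$, and the relations $u_k^{-1}u_{k-1}\in P$ then give $u\in P^n$. If $u'=\delta uh$ with $u,u'\in P^n$, then $\delta\in\Delta_P$. \hfill$\square$

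\begin{lemma}\label{fiberlemma}
Let $N$ be an abelian normal subgroup of $Q$, and let a bar denote reduction modulo $N$. Given $u\in\TT(H)$, put $H'=uHu^{-1}$ and $M'=H'\cap N^n$. Then $H'$ is shift invariant, and $\CC(M')$, computed in $N^n$, is an abelian group.

The map $y\mapsto yu$ takes $\CC(M')$ onto the fiber of $\CC(H)\to\CC(\bar H)$ through the class of $u$. Two elements have the same image if and only if they are related by one of the affine maps
\begin{equation}\label{affine}
y\mapsto\delta yh^{-1}=(\delta y\delta^{-1})(\delta h^{-1}),
\end{equation}
where $\delta\in\Delta_Q$, $h\in H'$, and $\bar h=\bar\delta$.
\end{lemma}

{\bf Proof.} Since $\epsilon(u)\in uH$, we have $\epsilon(H')=H'$ and $\TT(H)=\TT(H')u$. So we may assume $u=1$. If $z\in\TT(H)$ and $\bar z=\bar\delta\bar h$, then $\delta^{-1}zh^{-1}$ lies in $\TT(H)\cap N^n$, which is $\TT(M')$ computed in $N^n$. If $y,y'\in N^n$ and $y'=\delta yh^{-1}$, then $\bar h=\bar\delta$. In that case $\delta$ and $h$ act in the same way on $N^n$ by conjugation, so~(\ref{affine}) is well defined on $\CC(M')$. \hfill$\square$

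\begin{lemma}\label{abelianlemma}
Let $N$ be a finite abelian group, written additively, and let $M\subseteq N^n$ be a shift invariant subgroup. Put $M^\epsilon=\{a\colon(a,\ldots,a)\in M\}$, and let $\Sigma M$ be the group of coordinate sums of elements of $M$. Then $nM^\epsilon\subseteq\Sigma M\subseteq M^\epsilon$, and
$$|\CC(M)|=[M^\epsilon:\Sigma M].$$
\end{lemma}

{\bf Proof.} The inclusions follow by summing the shifts of an element. The group $\TT(M)/M$ is the kernel of $\epsilon-1$ on the finite group $N^n/M$. It therefore has the same order as the cokernel, which is $N/\Sigma M$. The constants form a subgroup of $\TT(M)/M$ of order $|N|/|M^\epsilon|$. \hfill$\square$

\begin{lemma}\label{blocklemma}
Let $P$ be any group with trivial center, and let $H$ have the form~(\ref{blockform}). Then $\CC(H)$ is in bijection with the $P$-conjugacy classes of automorphisms $\beta=\Ad_b\circ\,\alpha$ with $\beta^\ell=1$. The representatives are those of Theorem~\ref{listthm}(iv).
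\end{lemma}

{\bf Proof.} The condition $u^{-1}\epsilon(u)\in H$ says that $b=u_{k+m}\alpha(u_k)^{-1}$ does not depend on $k$. The recursion $u_{k+m}=b\,\alpha(u_k)$ closes up around the ring if and only if $b\,\alpha(b)\cdots\alpha^{\ell-1}(b)=1$, that is, $\beta^\ell=1$. Two twists have the same $b$ if and only if they lie in the same coset $uH$. Left multiplication by a constant $a$ replaces $b$ by $ab\,\alpha(a)^{-1}$, which conjugates $\beta$ by $\Ad_a$. \hfill$\square$

\subsection*{Proof of Theorem~\ref{listthm}}

Part (i) follows from Lemmas~\ref{twistlemma}, \ref{diaglemma}, and~\ref{restrictlemma}.

(ii) Apply Lemma~\ref{fiberlemma} with $Q=O(2)$ and $N=SO(2)$. By Lemma~\ref{abelianlemma}, $\CC(\bar H)$ is trivial unless $\mathbf1\in\bar H$ and all words have even weight. In that case $n$ is even and $\CC(\bar H)$ has order 2. Its nontrivial class is represented by $s$, since $(1+x)s\in\bar H$ and $s\notin\bar H$. A twist lying over this class can be brought to the form $uX^s$ by right multiplication by $H$.

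By Lemma~\ref{diaglemma}, the fibers are the images of $\widehat\Gamma_\rho$ and $\widehat\Gamma_{\rho_1}$. The code $\bar H$ is the same for $\rho$ and $\rho_1$. The map~(\ref{affine}) is the identity when $\bar h=0$. When $\bar h=\mathbf1$, its linear part is inversion, so it has the form $\chi\mapsto\chi_0\chi^{-1}$, and all such pairs $(\delta,h)$ give the same map.

(iii) Apply Lemma~\ref{fiberlemma} with $Q=P$ and $N=V$. The quotient $P/V$ is $\Z_3$ or $S_3$. By Lemma~\ref{abelianlemma}, each fiber has at most 4 elements, and at most one if $n$ is odd. We also need the following.

\smallskip
$(**)$ {\em A fiber has at most 2 elements unless $M'\supseteq\Delta_V$ and $\bar H'$ contains no constant of order 3.}
\smallskip

Indeed, $|\CC(M')|=4$ requires $M'\supseteq\Delta_V$. A constant of order 3 in $\bar H'$ gives an affine map~(\ref{affine}) whose linear part $r$ satisfies $r^2+r+1=0$. On a group of order 4, such a map fixes one point and permutes the other three cyclically.

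If $P$ is tetrahedral, then $\CC(\bar H)$ has order 1 or 3. Order 3 requires that $3\mid n$ and that $\bar H=\bar H'$ contain the constants. So $c\leq4$, or else $3\mid n$ and $c\leq3\cdot2$.

If $P$ is octahedral, apply Lemma~\ref{fiberlemma} again, to $\bar H\subseteq S_3^n$ with $N=\Z_3$. There are at most two sign classes, and two occur only if $n$ is even and some element of $\bar H$ has all entries odd. Fix a sign class, replace $\rho$ by a twisted state in that class, and let $\bar M=\bar H\cap\Z_3^n$.
\begin{itemize}
\item If $\CC(\bar M)$ is trivial, the sign class contributes one fiber, of size at most 4.
\item Otherwise $3\mid n$ and $\bar M$ contains the constants. The sign class contributes at most three fibers, each of size at most 2 by $(**)$. If there are two sign classes, a map~(\ref{affine}) with linear part $-1$ acts on $\CC(\bar M)\cong\Z_3$ and reduces three fibers to two.
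\end{itemize}
Hence $c\leq\max(6,\,2\cdot4)=8$. For odd $n$, both computations give $c\leq\gcd(3,n)$.

(iv) Here $P$ is a nonabelian simple group, and~(\ref{blockform}) is an instance of Scott's lemma~\cite{scott}, whose proof we recall. By Goursat's lemma, the projection of $H$ to two sites is either $P\times P$ or the graph of an automorphism. The second alternative defines a shift invariant equivalence relation on sites. Its classes are the residue classes modulo some $m$, and $h_{k+m}=\alpha(h_k)$ for a single $\alpha$ with $\alpha^\ell=1$.

For each $0<j<m$, the elements of $H$ that are trivial at site $j$ take every value at site 0. Since $P$ is perfect, products of iterated commutators of such elements take every value at site 0 while being trivial at sites $1,\ldots,m-1$. Shifting gives~(\ref{blockform}), and Lemma~\ref{blocklemma} gives the list.

For $SO(3)$, the automorphism $\alpha$ has closed graph, so it is continuous and hence inner. There are $\lfloor\ell/2\rfloor+1\leq\ell$ classes. For the icosahedral group, the automorphism group is $S_5$. The inner classes have orders $1,2,3,5,5$ and the outer classes have orders $2,4,6$. In either list, at most $\ell$ of the orders divide $\ell$.

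The last sentence of the theorem holds because collective rotations preserve $G$-invariance. \hfill$\square$

\subsection*{Proof of Theorem~\ref{countthm}: upper bounds}

\begin{lemma}\label{purelemma}
Let $\ket\psi$ be a pure $C_n$-invariant state. In case (iv) of Theorem~\ref{listthm}, $n$ is even. In case (iii), $n\geq4$ and $c\leq n$.
\end{lemma}

{\bf Proof.} Two operators with a common eigenvector of nonzero eigenvalues cannot anticommute. Distinct commuting half-turns lift to anticommuting unitaries. In case (iv), $H$ contains two elements that are supported on one residue class modulo $m$ and anticommute at each of its $\ell$ sites. So $\ell$ is even.

In case (iii), let $M=H\cap V^n$. This group is nontrivial. Otherwise $H$ would embed in $S_3^n$ and have a normal Sylow 3-subgroup, which its quotient $P$ does not have.

Conjugation makes the copy $V_k$ of $V$ at each site an irreducible $\F_2H$-module. Group the sites into blocks according to the isomorphism type of $V_k$. The blocks are permuted transitively by the shift, so they have equal size. The submodule $M$ is the direct sum of its parts supported on single blocks.

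Let $y\neq1$ be an element of $M$ whose support $S$ lies in one block. Choose $h\in H$ that acts with order 3 on one, and hence on every, $V_k$ in that block. Then $y$ and $hyh^{-1}$ anticommute at each site of $S$, so $|S|$ is even. If $|S|=2$, these two operators force a maximally entangled pair to factor out of $\ket\psi$, and then $P=SO(3)$. So $|S|\geq4$, and every block has at least 4 sites. In particular $n\geq4$.

The bounds in the proof of Theorem~\ref{listthm}(iii) now give $c\leq n$, except in the octahedral case with $n=4$ or $6$. There the ring is a single block, so $\bar H$ projects isomorphically onto $S_3$ at each site. By Lemma~\ref{blocklemma} with $m=1$, the set $\CC(\bar H)$ has 2 elements for $n=4$ and 3 elements for $n=6$. It suffices to show that each fiber has at most 2 elements.

The previous paragraphs apply equally to each twisted state. The subgroup of order 3 in $\bar H'\cong S_3$ is shift invariant, so it is generated by a constant or by an alternating tuple $(r,r^{-1},r,\ldots)$. By $(**)$, we need only exclude the alternating case with $M'\supseteq\Delta_V$. In that case, conjugate a nontrivial constant in $M'$ by this generator, and multiply by the constant that cancels the even sites. The result is a nontrivial element of $M'$ supported on $n/2\leq3$ sites, which is impossible. \hfill$\square$

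\medskip
{\bf Proof of (i).} Case (i) of Theorem~\ref{listthm}, case (iv), and case (ii) with one family all give $c\leq n$.

Suppose there are two families. Then $n$ is even, and each family is the quotient of an abelian group of order dividing $n$ by an involution $\chi\mapsto\chi_0\chi^{-1}$. The fixed points of this involution form an empty set or a coset of the 2-torsion subgroup, so there are at most $q$ of them. Each family therefore has at most $(n+q)/2$ classes.

In case (iii) the bound holds for odd $n$, and for even $n\geq4$ we have $8\leq n+q$. Finally, case (iii) does not occur for $n=2$. There $P$ would act irreducibly on ${\mathbb R}^3$, fix the Bloch vectors, and commute with $TT^{\mathsf T}$, where $T$ is the $3\times3$ correlation matrix. The Bloch vectors would vanish and $T$ would be a multiple of an orthogonal matrix, which gives $P=SO(3)$. \hfill$\square$

\medskip
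{\bf Proof of (ii).} For $n=2$, an invariant pure state is the singlet or is symmetric. Symmetric states with equal Schmidt coefficients differ by a collective rotation, by the Takagi factorization. So $c\leq2$.

For $n>2$, Lemma~\ref{purelemma} and the proof of (i) leave only case (ii) with two families. Here $n\geq4$ is even. Let $\Gamma,\Gamma_1$ be the groups of the two states $\ket\psi,\ket{\psi_1}$. If both have order less than $n$, then $c\leq n/2+n/2$. The two families play symmetric roles, so we may assume $|\Gamma|=n$. Then $\ket\psi$ has constant weight, $L=L_0$, and $\mu=n$.

{\em Step 1: $\bar H=\{0,\mathbf1\}$.} Suppose an element of $H$ is antidiagonal exactly on the set $S$. It preserves the support of $\ket\psi$, so every string in the support has $|S|/2$ ones in $S$. Thus $L$ is orthogonal to the indicator vector $1_S$. Since $L$ is an ideal, $v(x)1_S(x^{-1})=0$ in $R$ for all $v\in L$.

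Because $\mu=n$, it follows that $\Phi_d$ divides the polynomial $1_S(x)$ for every prime power $d>1$ dividing $n$. Setting $x=1$ shows that $n$ divides $|S|$, which proves the claim. Consequently $s$ is the alternating word, and the lattice of $\ket{\psi_1}$ is $L_1=\{v(-x)\colon v\in L\}$.

{\em Step 2: $|\Gamma_1|\leq n/4$.} Every element of $L_1$ vanishes at $-1$, so $\mu_1$ divides $n/2$. Some element of $L$ is nonzero at $-1$, so $\ket{\psi_1}$ does not have constant weight. Its support is not $\{0\cdots0,1\cdots1\}$, since that would give $\mu=2$. So its weights are not all congruent modulo $n$, that is,
\begin{equation}\label{notcong}
v(-1)\not\equiv0\pmod n\quad\text{for some }v\in L.
\end{equation}
Lemma~\ref{diaglemma} now gives $e_1\geq2$ and $|\Gamma_1|\leq n/4$.

{\em Step 3: $2\Gamma\neq0$.} Suppose instead that $2L\subseteq(1-x)L$. Then $n$ is a power of 2, and $K=2(1-x)^{-1}$ maps $L$ into itself. Since $\mu=n$, the operator $K$ has a simple eigenvalue $2/(1-\zeta)$ for every $n$th root of unity $\zeta\neq1$. The root $\zeta=-1$ gives the eigenvalue 1. So the characteristic polynomial of $K$ is $(z-1)f(z)$ with $f\in\Z[z]$, and
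$$f(1)=\prod_{\zeta\neq\pm1}\frac{-(1+\zeta)}{1-\zeta}=\pm1,$$
because $\zeta\mapsto-\zeta$ permutes these roots.

Hence $\pm f(K)$ is the projection onto the eigenspace $x=-1$, and it preserves $L$. It takes $v$ to $\frac{v(-1)}n(1,-1,1,\ldots,-1)$. This vector must have integer entries, contrary to~(\ref{notcong}).

By Step~3, the involution on $\widehat\Gamma$ has at most $n/2$ fixed points, so the first family has at most $3n/4$ classes. Together with Step~2, this gives $c\leq n$. \hfill$\square$

\medskip
{\bf Proof of (iii).} Let $n$ be odd. By Lemma~\ref{purelemma}, case (iv) does not occur, and case (iii) requires $n\neq3$. Then $c\leq\gcd(3,n)\leq n/p$ in case (iii).

In cases (i) and (ii) there is one family. The characters $\chi$ that give $D_n$-invariant states form a subgroup of $\widehat\Gamma_\rho$, because the diagonal $D_n$-twists form a group. Suppose this subgroup has order $n$. Then $\ket\psi$ has constant weight $0<w<n$, and the spiral preserves $D_n$-invariance.

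The relation $\tau\epsilon\tau=\epsilon^{-1}$ forces a $D_n$-invariant state to have momentum $\pm1$. But the spiral multiplies the momentum by $\omega^{-w}$, which is not $\pm1$ for odd $n$. So the order of the subgroup is a proper divisor of $n$, and is at most $n/p$. \hfill$\square$

\subsection*{Proof of Theorem~\ref{countthm}: examples}

The states~(\ref{wstates}) attain (ii) for all $n$, and they attain (i) for odd $n$. The states~(\ref{smolin}) attain (i) for $n=2$. The remaining cases are covered by three constructions.

\medskip
{\bf Pure $D_n$-invariant states.} For odd prime $n$ the bound is 1, so let $n\geq8$ be composite. Then $n>2p+2$. Identify subsets of $\Z_n$ with bit strings. Let $I_1=p\Z_n$. Form $I_2$ and $I_3$ from $I_1$ by replacing the two elements $\pm p$ with $\pm(p-1)$ and $\pm(p+1)$, respectively. All three strings are fixed by $\tau$ and have weight $n/p$. Let $\ket\psi$ be the uniform superposition over the union of their $C_n$-orbits. We have
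\begin{align*}
I_1-I_2&=x^{-p}(1-x)(1-x^{2p-1}),\\
I_3-I_1&=x^{-p-1}(1-x)(1-x^{2p+1}).
\end{align*}
These have no common zero other than 1. So $\mu=n$, $e=1$, and $|\Gamma_\rho|=n$.

In the state twisted by $\chi$, the amplitude of $x^kI_j$ is $a_j\kappa^k$ for some constants $a_j$. Here $\kappa=\chi((x-1)I_j)$ does not depend on $j$. Since $x^pI_1=I_1$, the map $\chi\mapsto\kappa$ is a homomorphism into the $p$th roots of unity. The reflection $\tau$ takes $x^kI_j$ to $x^{-k}I_j$, so the twisted state is $D_n$-invariant whenever $\kappa^2=1$. This holds for all $n$ characters if $p=2$. For every $p$, at least $n/p$ characters have $\kappa=1$, and these give the trivial phase homomorphism.

It remains to show that different characters give different collective classes. The common support of the twisted states is not closed under complementation. For odd $p$, this is because the weight is not $n/2$. For $p=2$, the string $I_2$ has three consecutive ones, while no $I_j$ has three consecutive zeros.

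Suppose a collective rotation $\delta$ takes one twisted state to another. Both are fixed by all diagonal collective rotations. If $\delta\notin O(2)$, the second state is fixed by the collective rotations about two different axes. It is then fixed by all collective rotations, including $X^{\otimes n}$, which is impossible. An antidiagonal $\delta$ complements the support, which is also impossible. So $\delta$ is diagonal, and the two characters are equal by Lemma~\ref{diaglemma}(i).

\medskip
{\bf Mixed states, notation.} For $v\in\{0,\pm1\}^n$, let $E_v$ be the tensor product whose $k$th factor is $\Id$, $\ket1\bra0$, or $\ket0\bra1$ according as $v_k$ is $0$, $1$, or $-1$. For $|\zeta|=1$, put
$$F_\zeta(v)=\sum_k\left(\zeta E_{x^kv}+\bar\zeta E_{-x^kv}\right).$$
This Hermitian operator is $C_n$-invariant. It is $D_n$-invariant if the reversal of $v$ is a shift of $v$, or if $\zeta=\pm1$ and the reversal is a shift of $-v$. A diagonal $u$ multiplies $E_v$ by $\chi_u(v)$, and $X^{\otimes n}$ takes $E_v$ to $E_{-v}$.

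Suppose the $n$th roots of unity at which $v$ is nonzero are exactly the roots of a monic divisor $f$ of $x^n-1$. Then $Rv\cong\Z[x]/(f)$. Whenever $\zeta^{f(1)}=1$, there is therefore a character of $Rv$ with value $\zeta$ on every $x^kv$. If $f(1)$ is odd and greater than 1, this shows that no shift of $v$ equals $-v$, so $F_\zeta(v)$ determines $\zeta$.

Below, $\lambda>0$ is small enough that the operators displayed are density matrices.

\medskip
{\bf Mixed states, odd $n\geq5$.} Let $v=(1-x)(1-x^2)$, for which $f(1)=n$. The $n$ states
$$2^{-n}\Big[\Id+\lambda\sum_kZ^{(k)}+\lambda F_\zeta(v)\Big],\qquad\zeta^n=1,$$
are distinct, $D_n$-invariant, and LU equivalent. A collective rotation between two of them fixes the Bloch vector, so it is diagonal. Since $v(1)=0$, it then fixes both states. So there are $n$ classes.

\medskip
{\bf Mixed states, even $n\geq4$.} Write $n=qm$ with $m$ odd. For each $d\mid q$, let $v_d=(x^n-1)/\Phi_d(x)$. If $m>1$, let
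$$v_*=(1-x^2)\left(1-x^{\max(q,4)}\right),$$
except that $v_*=1-x^2$ when $n=6$. All of these vectors have entries in $\{0,\pm1\}$. Among the $n$th roots of unity, $v_d$ is nonzero only at the primitive $d$th roots, and $v_*$ vanishes exactly at the $q$th roots. The ideals that they generate therefore form a direct sum. We have $f(1)=2$ for $v_d$ with $d>1$, and $f(1)=m$ for $v_*$.

Consider the states $2^{-n}(\Id+\lambda W)$, where
\begin{align*}
W={}&\eta_0\sum_kZ^{(k)}Z^{(k+1)}+F_1(v_1)\\
&+\sum_{1<d\mid q}F_{\eta_d}(v_d)+F_\zeta(v_*).
\end{align*}
Here $\eta_0,\eta_d\in\{\pm1\}$ and $\zeta^m=1$, and the last term is omitted if $m=1$. These states are $C_n$-invariant, and they are $D_n$-invariant if $n\neq6$.

They are all LU equivalent. Characters can be prescribed independently on the direct summands, so diagonal operators change the $\eta_d$ and $\zeta$ at will. Applying $X$ to the odd sites reverses $\eta_0$ and replaces each $v(x)$ by $v(-x)$. Up to sign, this substitution interchanges $v_1$ with $v_2$ and fixes the other vectors. So when all $\eta_d$ and $\zeta$ equal 1, it changes only $\eta_0$.

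The reduced state of two neighboring qubits is $\frac14(\Id+\lambda\eta_0Z\otimes Z)$. A collective rotation between two of the states therefore lies in $O(2)$ and preserves $\eta_0$. Every vector above except $v_1$ has coordinate sum zero. Hence such a rotation also preserves each $\eta_d$, and it preserves or conjugates $\zeta$. There are $q$ choices for the signs $\eta_d$, so the number of collective classes is at least
$$2\cdot q\cdot\frac{m+1}2=n+q .$$
This completes the proof of Theorem~\ref{countthm}. \hfill$\square$

\end{document}
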